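# Families and Springer representations: a proof without tables

Claude

*Autonomous unpublished manuscript*

## 1. The function $c$ and the Springer partition

**1.1.** Let $G$ be an almost simple algebraic group over an algebraically closed field of characteristic $0$ or of good characteristic, with Weyl group $W$. For a unipotent class $C$ and $u\in C$, let $d_C$ be the dimension of the Springer fibre $\mathcal B_u$. Let $E_C$ be the $W$-module $H^{2d_C}(\mathcal B_u)$, normalized so that the regular class gives the unit representation. These objects are unaffected by isogenies, so we take $G$ adjoint. We identify $\bar{\mathbf Q}_l$ with $\mathbf C$.

Put $A=Z_G(u)/Z_G(u)^0$ and write $E_C=\bigoplus_{\rho\in\mathrm{Irr}A}\rho\otimes E_\rho$. Let $\mathrm{Irr}_CW$ be the set of nonzero $E_\rho$. By [S76], the nonzero $E_\rho$ are irreducible and distinct, and the sets $\mathrm{Irr}_CW$ partition $\mathrm{Irr}W$. This is the *Springer partition*. We put $\gamma(E)=d_C$ for $E\in\mathrm{Irr}_CW$.

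The module $E_{\mathbf 1}$ given by the unit representation of $A$ is nonzero. It occurs in $S^{d_C}V$, where $V$ is the reflection representation [BM]. All these data are the same in characteristic $0$ and in every good characteristic (see [C85, Ch. 13]), so we may change the ground field.

Lusztig [L20] describes these data in terms of families. He verifies the description for exceptional groups by computer tables and postpones the classical groups. Our purpose is to prove it by one argument for all types. The argument consists of two inequalities (§2) and a count of bimodules which shows that they are sharp (§3).

**1.2.** Let $E'$ be an irreducible representation of a Weyl group. Its generic degree has lowest term $m_{E'}^{-1}q^{a_{E'}}$. Let $b_{E'}$ be the least $i$ such that $E'$ occurs in the $i$-th symmetric power of the reflection representation.

On a family $\phi$ the function $a$ has a constant value $a_\phi$. The special member $E'_0$ of $\phi$ has $b_{E'_0}=a_\phi$ and occurs once in that symmetric power. The other members have $b_{E'}>a_\phi$ [L84, Ch. 4]. We put $m_\phi=m_{E'_0}$ and $n_{E'}=m_\phi/m_{E'}$.

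**1.3.** Let $L$ be the root lattice of $G$. Let $S_{af}$ be the set of simple reflections of the affine Weyl group $W_{af}=W\ltimes L$. For $K\subsetneq S_{af}$, let $W_K$ be the image in $W$ of the subgroup generated by $K$. For $E'\in\mathrm{Irr}W_K$ and a $W$-module $E$, we write $(E':E)$ for the multiplicity of $E'$ in $E|_{W_K}$.

The following definitions are from [L20]. Let $E\in\mathrm{Irr}W$.

- $c_E$ is the largest value of $a_{E'}$ over the pairs $(K,E')$ with $(E':E)>0$.
- $\mathcal M(E)$ is the set of pairs at which this value is attained.
- $N_E$ is the largest value of $n_{E'}$ on $\mathcal M(E)$.

Call $E,\tilde E$ linked if there are $(K,E')\in\mathcal M(E)$ and $(K,\tilde E')\in\mathcal M(\tilde E)$ with $E',\tilde E'$ in one family of $W_K$. The classes of the equivalence relation so generated are the *$c$-families*. For a $c$-family $\mathfrak f$, put $\mathbf e_{\mathfrak f}=\sum_{E\in\mathfrak f}N_EE$.

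**Proposition 1.4** ([L20, 1.4]).

(a) *The functions $c$ and $\gamma$ on $\mathrm{Irr}W$ are equal.*

(b) *The $c$-families are the sets $\mathrm{Irr}_CW$.*

(c) *If $\mathfrak f=\mathrm{Irr}_CW$, then $\mathbf e_{\mathfrak f}=E_C$.*

*The same holds if only subsets $K$ with $\sharp K=\sharp S_{af}-1$ are allowed in 1.3.*

**1.5.** A *pair* $(K,\phi)$ will mean a subset $K\subsetneq S_{af}$ together with a family $\phi$ of $W_K$. For $E'\in\phi$, put $\mathcal J(E')=\sum_{E;\,c_E=a_\phi}(E':E)E$.

The pair is *adapted* to a $c$-family $\mathfrak f$ if some subset $\phi_*\subset\phi$ satisfies two conditions:

- $\mathcal J$ restricts to a bijection $\phi_*\to\mathfrak f$, and $N_{\mathcal J(E')}=n_{E'}$ for $E'\in\phi_*$;
- $c_E>a_\phi$ whenever $E'\in\phi-\phi_*$ and $(E':E)>0$.

The family $\phi$ is *rigid* if there is no $H\subsetneq K$ such that $E'_0|_{W_H}$ contains a special representation with the same $a$ and $m$ as $E'_0$.

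**Proposition 1.6** ([L20, 1.6, 1.9]). *Every $c$-family has an adapted pair $(K,\phi)$ with $\phi$ rigid.*

**1.7.** We say that $(K,\phi)$ *meets* $C$ if $(E':E_C)>0$ for some $E'\in\phi$. We say that it is *attached* to $C$ if, in addition, $a_\phi=d_C$. In §4 we deduce 1.4 and 1.6 from the next two results.

**Proposition 1.8.** (a) *If $(K,\phi)$ meets $C$, then $a_\phi\le d_C$. A pair is attached to at most one class.*

*Assume now that $(K,\phi)$ is attached to $C$.*

(b) *We have $m_\phi\le|A|$.*

(c) *For $E_\rho\in\mathrm{Irr}_CW$ we have $\sum_{E'\in\phi}n_{E'}(E':E_\rho)\le\dim\rho$. Equality holds if $m_\phi=|A|$.*

(d) *For $E'\in\phi$ we have $m_{E'}(E':E_C)\le|A|$.*

**Proposition 1.9.** *For every $C$ there is a pair $(K,\phi)$ attached to $C$ with $m_\phi\ge|A|$.*

## 2. Two inequalities

**2.1.** In this section we prove 1.8. Fix $(K,\phi)$, and choose $y\in L\otimes\mathbf Q$ whose stabilizer in $W_{af}$ is generated by $K$. We take $G$ split over $\mathbf F_q$, with Frobenius map $F$. We assume that $q$ and the characteristic are large and that $(q-1)y\in L$.

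After replacing $q$ by a power, each unipotent class contains an element $u\in G^F$ such that $F$ acts trivially on $A$ and on the set of irreducible components of $\mathcal B_u$. These assumptions remain true for every power of $q$.

Let $T$ be a split maximal torus. Composing $(q-1)y$ with an embedding $\mathbf F_q^*\to\mathbf C^*$ gives a character $\theta$ of $T^F$ with stabilizer $W_K$. For $w\in W_K$, let $R_w$ be the Deligne–Lusztig character of $G^F$ defined by $w$ and $\theta$. For $w\in W$, let $Q_w$ be the Green function, extended by zero to $G^F$. With $\epsilon$ the sign character, put
$$R_{E'}=\frac1{|W_K|}\sum_{w\in W_K}\epsilon(w)\,\mathrm{tr}(w,E')R_w,\qquad Q_E=\frac1{|W|}\sum_{w\in W}\epsilon(w)\,\mathrm{tr}(w,E)Q_w .$$
Since $R_w=Q_w$ on unipotent elements, Frobenius reciprocity gives:

(a) $R_{E'}=\sum_{E\in\mathrm{Irr}W}(E':E)\,Q_E$ on unipotent elements.

A class function is *uniform* if it is a linear combination of Deligne–Lusztig characters. Green functions are uniform.

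**2.2.** We recall two standard results. For $E'\in\phi$, let $\chi_{E'}$ be the irreducible constituent of $R_1$ corresponding to $E'\otimes\epsilon$. The first result is [L84, 4.14, 4.23], combined with Alvis–Curtis duality.

(a) *The orthogonal projection of $\chi_{E'}$ to the uniform functions is $\sum_{E''\in\phi}\{E',E''\}R_{E''}$. Here $\{\,,\}$ is a real symmetric matrix, and $\{E'_0,E'\}=1/m_{E'}$.*

For $z\in A$, let $u_z\in C^F$ be obtained by twisting $u$ by $z$. Let $\Gamma_{u_z}$ be the character of the generalized Gelfand–Graev representation attached to $u_z$. It is supported on unipotent elements and depends only on the conjugacy class of $z$. For $\rho\in\mathrm{Irr}A$, put
$$\Gamma^\rho=|A|^{-1}\sum_{z\in A}\overline{\mathrm{tr}(z,\rho)}\,\Gamma_{u_z}.$$
Thus $\Gamma_u=\sum_\rho(\dim\rho)\Gamma^\rho$.

Write $C<C'$ if $C\subset\bar C'-C'$. The second result follows from Lusztig's formula [L92, 7.5, 8.6]; see also [G99, 2.4] and [DLM].

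(b) *If $E_\rho\ne0$, then $\Gamma^\rho$ is uniform. Let $\rho$ be arbitrary and let $E\in\mathrm{Irr}_{C'}W$, where $C<C'$ does not hold. Then $\langle\Gamma^\rho,Q_E\rangle$ is $1$ if $E=E_\rho$, and $0$ otherwise.*

**2.3.** Let $C$ be maximal for $<$ among the classes which $(K,\phi)$ meets. By 2.1(a) and 2.2(b),

(a) $\langle\Gamma^\rho,R_{E'}\rangle=(E':E_\rho)$ for all $\rho\in\mathrm{Irr}A$ and $E'\in\phi$.

If $E_\rho\neq0$, then $\Gamma^\rho$ is uniform. So $\langle\Gamma^\rho,\chi_{E'}\rangle$ can be computed from 2.2(a), and we obtain
$$|A|^{-1}\sum_{z\in A}\overline{\mathrm{tr}(z,\rho)}\,\langle\Gamma_{u_z},\chi_{E'}\rangle=\sum_{E''\in\phi}\{E',E''\}(E'':E_\rho).\tag{b}$$
Put $\mu(z)=\langle\Gamma_{u_z},\chi_{E'_0}\rangle$. This is a class function on $A$ *with values in $\mathbf N$*. For $E'=E'_0$, formula (b) becomes
$$\frac{m_\phi}{|A|}\sum_{z\in A}\overline{\mathrm{tr}(z,\rho)}\,\mu(z)=\sum_{E''\in\phi}n_{E''}(E'':E_\rho).\tag{c}$$

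**2.4.** We prove 1.8(a). Let $C$ be as in 2.3. The right side of 2.3(c) is positive for some $\rho$, so $\mu\ne0$. Hence the left side is positive for $\rho=\mathbf 1$. Therefore $E_{\mathbf 1}$ contains some $E'\in\phi$.

Now $E_{\mathbf 1}\subset S^{d_C}V$, and $V|_{W_K}$ is the sum of the reflection representation of $W_K$ and a trivial module. Thus $a_\phi\le b_{E'}\le d_C$. Any class met by $(K,\phi)$ lies in the closure of a maximal one, and $d$ increases strictly as the class decreases. This proves the inequality in 1.8(a). It also shows that a class to which $(K,\phi)$ is attached is maximal.

Assume from now on that $(K,\phi)$ is attached to $C$, so that 2.3 applies. The only member of $\phi$ in $S^{a_\phi}V$ is $E'_0$, and it occurs once. Hence:

(a) $(E'_0:E_{\mathbf 1})=1$, and $(E':E_{\mathbf 1})=0$ for the other $E'\in\phi$.

Moreover, only one irreducible $W$-submodule of $S^{a_\phi}V$ can contain $E'_0$. So $\phi$ determines $E_{\mathbf 1}$, and hence $C$. This completes 1.8(a).

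**2.5.** We prove 1.8(b),(c). Taking $\rho=\mathbf 1$ in 2.3(b) and using 2.4(a), we get

(a) $\sum_{z\in A}\langle\Gamma_{u_z},\chi_{E'}\rangle=|A|/m_{E'}$ for all $E'\in\phi$.

In particular, $\sum_z\mu(z)=|A|/m_\phi$ is a positive integer, which gives 1.8(b). Since $|\mathrm{tr}(z,\rho)|\le\dim\rho$, the left side of 2.3(c) has absolute value at most $\dim\rho$. This is the inequality in 1.8(c).

Suppose that $m_\phi=|A|$. Then $\sum_z\mu(z)=1$, so $\mu$ is the characteristic function of a single element $z_0$. Since $\mu$ is a class function, $z_0$ is central. The left side of 2.3(c) is now $\overline{\mathrm{tr}(z_0,\rho)}$, which has absolute value $\dim\rho$. The right side is nonnegative, so it equals $\dim\rho$.

**2.6.** For 1.8(d) we use Shintani descent. A superscript $(n)$ will denote an object defined as above over $\mathbf F_{q^n}$.

Let $H$ be a connected algebraic group over $\mathbf F_q$. The norm map $\mathcal N:h^{-1}F(h)\mapsto F^n(h)h^{-1}$ is a bijection from the $F$-conjugacy classes of $H^{F^n}$ to the conjugacy classes of $H^F$. A class function $f$ on $H^F$ has the same mean value as $f\circ\mathcal N$. The norm map commutes with homomorphisms defined over $\mathbf F_q$, and for $H=\mathbf G_a$ it is the trace $\mathrm{Tr}$ (see [DM]).

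We quote from [Sh95, §5] the description of almost characters as Shintani descents.

(a) *Let $n$ be sufficiently divisible, and let $M$ be a $G^{F^n}$-module with character $\chi^{(n)}_{E'}$. Then $M$ extends to $G^{F^n}\rtimes\langle F\rangle$, where $F$ has order $n$. There is $\zeta$ with $|\zeta|=1$ such that $\mathrm{tr}(gF,M)=\zeta R_{E'}(\mathcal Ng)$ for all $g\in G^{F^n}$.*

By its construction, $\Gamma_u$ is induced from a linear character $\psi\circ\eta$ of $U^F$. Here $U\subset G$ is a connected unipotent subgroup and $\eta:U\to\mathbf G_a$ is a homomorphism, both defined over $\mathbf F_q$, and $\psi$ is an additive character of $\mathbf F_q$. Likewise, $\Gamma_u^{(n)}$ is induced from the character $\psi'=\psi\circ\mathrm{Tr}\circ\eta$ of $U^{F^n}$.

Let $M'\subset M$ be the $\psi'$-eigenspace of $U^{F^n}$. It is $F$-stable. Frobenius reciprocity and the properties of $\mathcal N$ for $U$ give
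$$\zeta\,\langle R_{E'},\Gamma_u\rangle=|U^{F^n}|^{-1}\sum_{g\in U^{F^n}}\mathrm{tr}(gF,M)\,\overline{\psi'(g)}=\mathrm{tr}(F,M').$$
By 2.3(a), $\langle R_{E'},\Gamma_u\rangle=(E':E_C)$. Since $F$ has finite order on $M'$, we deduce
$$(E':E_C)\le\dim M'=\langle\Gamma_u^{(n)},\chi^{(n)}_{E'}\rangle\le|A|/m_{E'}.$$
The last step is 2.5(a) over $\mathbf F_{q^n}$, in which all terms are nonnegative. Proposition 1.8 is proved.

## 3. A family with $m_\phi=|A|$

**3.1.** In this section we prove 1.9, working over $\mathbf C$. Let $\mathfrak g$ be the Lie algebra of $G$, with Cartan subalgebra $\mathfrak h$ and enveloping algebra $\mathcal U$. Let $\mathcal O$ be the nilpotent orbit corresponding to $C$.

By a *bimodule* we mean a finitely generated $\mathcal U$-bimodule on which the adjoint action of $\mathfrak g$ integrates to $G$. Let $X$ be a bimodule with associated variety contained in $\bar{\mathcal O}$. Restricting $\mathrm{gr}X$ to $\mathcal O$ gives a class $[X]$ in the Grothendieck group of $G$-equivariant vector bundles on $\mathcal O$.

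This class is independent of the good filtration and is additive in $X$. It is a sum of irreducible bundles, and it is nonzero exactly when the associated variety is $\bar{\mathcal O}$ [V91, §2]. We denote its rank by $\mathrm{rk}X$.

**3.2.** We show:

(a) *There are a primitive ideal $I\subset\mathcal U$ with associated variety $\bar{\mathcal O}$, and pairwise non-isomorphic simple bimodules $X_\rho$ $(\rho\in\mathrm{Irr}A)$, such that $X_\rho$ has left and right annihilator $I$ and $\mathrm{rk}X_\rho=\dim\rho$.*

Let $\tilde{\mathcal O}=G/Z_G(u)^0$, a Galois cover of $\mathcal O$ with group $A$. The graded Poisson algebra $\mathbf C[\tilde{\mathcal O}]$ is finite over $\mathbf C[\bar{\mathcal O}]$, and its spectrum has conical symplectic singularities [Lo21, 2.5]. We use its canonical quantization; see [Lo22, §3] and [LMM, §§4–5].

This is a filtered algebra $\mathcal A$ with an action of $G\times A$ and an equivariant isomorphism $\mathrm{gr}\mathcal A\cong\mathbf C[\tilde{\mathcal O}]$. It comes with a $G$-equivariant homomorphism $\mathcal U\to\mathcal A^A$ which lifts the comoment map. The resulting adjoint action of $\mathfrak g$ on $\mathcal A$ is the differential of the action of $G$.

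Let $I$ be the kernel of this homomorphism. Since $\mathrm{gr}\mathcal A$ is a domain, $I$ is prime. The centre of $\mathcal U$ maps to $\mathcal A^G=\mathbf C$, so $I$ is primitive. As $\mathcal A$ is a finitely generated $\mathcal U/I$-module containing $\mathcal U/I$, the associated variety of $I$ is $\bar{\mathcal O}$.

The bimodule $\mathcal A_\rho=\mathrm{Hom}_A(\rho,\mathcal A)$ has a central character, hence finite length. Its class $[\mathcal A_\rho]$ is the irreducible bundle of rank $\dim\rho$ determined by $\rho$. So exactly one composition factor $X_\rho$ has associated variety $\bar{\mathcal O}$, and $[X_\rho]=[\mathcal A_\rho]$. These classes are distinct for distinct $\rho$.

Both annihilators of $X_\rho$ contain $I$ and have associated variety $\bar{\mathcal O}$. An ideal strictly containing a prime ideal has a smaller associated variety, so both annihilators equal $I$. This proves (a).

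**3.3.** We recall some classical facts which hold for any primitive ideal $I$ with associated variety $\bar{\mathcal O}$. General references are [Ja], [BV85, §3] and [BMSZ, §§3–4].

Let $\lambda\in\mathfrak h^*$ be a dominant representative of the central character of $I$; it need not be integral or regular. Let $W_\lambda=\{w\in W;\ w\lambda-\lambda\in L\}$. This group is generated by the reflections in the roots $\alpha$ with $\langle\lambda,\check\alpha\rangle\in\mathbf Z$.

The coherent families of virtual bimodules on $(\lambda+L)\times(\lambda+L)$ form the two-sided regular representation of $W_\lambda$. They have a basis $\Theta_x$ $(x\in W_\lambda)$ such that each $\Theta_x(\lambda,\lambda)$ is simple or zero. Up to signs, this basis is the Kazhdan–Lusztig basis $C_x$ at $q=1$.

The ideal $I$ determines a left cell $\sigma$ of $W_\lambda$. Let $\mathbf c\supset\sigma$ be the two-sided cell and $\phi$ its family. Let $\mathcal V\cong\bigoplus_{E'\in\phi}E'\boxtimes E'$ be the cell module, with basis $\Theta_x$ $(x\in\mathbf c)$.

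(a) *Every simple bimodule with left and right annihilator $I$ is $\Theta_x(\lambda,\lambda)$ for some $x\in\sigma\cap\sigma^{-1}$.*

(b) *We have $a_\phi=d_C$, and $E'_0$ occurs in $E_{\mathbf 1}|_{W_\lambda}$* ([J85]).

(c) *For $x\in\mathbf c$, the function $P_x(\nu,\nu')=\mathrm{rk}\,\Theta_x(\nu,\nu')$ is a homogeneous polynomial of degree $2d_C$. The linear map $\mathcal V\to S^{2d_C}(\mathfrak h\oplus\mathfrak h)$, $\Theta_x\mapsto P_x$, is $W_\lambda\times W_\lambda$-equivariant* ([J80, §5], [Ch93]; see also [MPV, §1]).

We also use the asymptotic ring of $W_\lambda$ (see [L03, Ch. 18–21] and [L84, Ch. 5, 12]). Its summand $J_{\mathbf c}\cong\bigoplus_{E'\in\phi}\mathrm{End}(E')$ has basis $t_x$ $(x\in\mathbf c)$. For suitable signs, $\Theta_x\mapsto\pm t_x$ is an isomorphism of left $W_\lambda$-modules $\mathcal V\to J_{\mathbf c}$.

Let $\delta$ be the distinguished involution in $\sigma$. Then $t_\delta$ acts on $E'_0$ as a projection of rank one, and $t_x=t_\delta t_xt_\delta$ for $x\in\sigma\cap\sigma^{-1}$. For such $x$, therefore, $t_x$ acts on $E'_0$ as $\tau_xt_\delta$, where $\tau_x=\mathrm{tr}(t_x,E'_0)$ is an integer. The orthogonality relations give

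(d) $\sum_{x\in\sigma\cap\sigma^{-1}}\tau_x^2=m_\phi$.

**3.4.** We apply 3.3 to the ideal of 3.2(a). If $E'\in\phi$ is not special, then $b_{E'}>d_C$, so $E'\boxtimes E'$ does not occur in $S^{2d_C}(\mathfrak h\oplus\mathfrak h)$. Hence the linear form $\Theta_x\mapsto P_x(\lambda,\lambda)$ on $\mathcal V\cong J_{\mathbf c}$ factors through $\mathrm{End}(E'_0)$. Let $k$ be its value at $t_\delta$. Then
$$\mathrm{rk}\,\Theta_x(\lambda,\lambda)=|k\tau_x|\qquad(x\in\sigma\cap\sigma^{-1}).$$

By 3.2(a) and 3.3(a), there are distinct elements $x_\rho\in\sigma\cap\sigma^{-1}$ with $\dim\rho=|k\tau_{x_\rho}|$. Taking $\rho=\mathbf 1$ gives $|k|\le1$, since $\tau_{x_{\mathbf 1}}$ is an integer. Thus, by 3.3(d),
$$|A|=\sum_{\rho\in\mathrm{Irr}A}(\dim\rho)^2\le\sum_{x\in\sigma\cap\sigma^{-1}}\tau_x^2=m_\phi .$$

For real $t$ outside a countable set, the point $\mathrm{Re}\lambda+t\,\mathrm{Im}\lambda$ has the same integral coroots as $\lambda$. Moving it by $W_{af}$ into the closed fundamental alcove shows that $W_\lambda$ is conjugate to some $W_K$. By 3.3(b), the resulting pair $(K,\phi)$ is attached to $C$. Proposition 1.9 is proved.

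## 4. End of the proof; comments

**4.1.** Fix $C$. By 1.9 and 1.8(b), there is a pair $(K,\phi)$ attached to $C$ with $m_\phi=|A|$. We show that any such pair has the following property.

(a) *Each $E_\rho\in\mathrm{Irr}_CW$ contains exactly one member $E'_\rho$ of $\phi$, and contains it once. We have $n_{E'_\rho}=\dim\rho$, and the map $E_\rho\mapsto E'_\rho$ is injective.*

By the equality in 1.8(c), $E_\rho$ contains some $E'\in\phi$. Using 1.8(d) and then 1.8(c), we get
$$\dim\rho\le(E':E_C)\le|A|/m_{E'}=n_{E'}\le\dim\rho .$$
So equality holds throughout. The equality $n_{E'}=\dim\rho$ leaves no room for another term in 1.8(c), and it forces $(E':E_\rho)=1$. The equality $(E':E_C)=\dim\rho$ shows that no other member of $\mathrm{Irr}_CW$ contains $E'$. This proves (a).

**4.2.** We prove 1.4. Let $E=E_\rho\in\mathrm{Irr}_CW$. We have $c_E\le d_C$ by 1.8(a), and $c_E\ge d_C$ by 4.1(a). This is 1.4(a).

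It follows that every element of $\mathcal M(E)$ comes from a pair attached to $C$. A pair is attached to at most one class, so linked representations belong to the same class. Conversely, the pair in 4.1 links all members of $\mathrm{Irr}_CW$. This is 1.4(b).

Finally, $N_E\le\dim\rho$ by 1.8(c), and $N_E\ge\dim\rho$ by 4.1(a). This is 1.4(c).

For the last sentence of 1.4, it suffices to find a pair as in 4.1 with $K$ maximal. Start from any such pair, and enlarge $K$ to a maximal $K'\subsetneq S_{af}$. Truncated induction from $W_K$ to $W_{K'}$ takes $E'_0$ to a special representation with the same $a$ and with $m$ at least $m_\phi$ [L09, 1.9(b)]. By 2.4(a) and the transitivity of truncated induction, this representation occurs in $E_{\mathbf 1}$. By 1.8(b), its family is as required.

**4.3.** We prove 1.6. Let $(K,\phi)$ be as in 4.1, and let $\phi_*$ be the set of the $E'_\rho$. Suppose that $E'\in\phi$ and $(E':E)>0$. By 1.8(a) and 1.4(a), we have $c_E\ge a_\phi$, with equality only if $E\in\mathrm{Irr}_CW$. Hence 4.1(a) shows that $\mathcal J(E'_\rho)=E_\rho$ and that $(K,\phi)$ is adapted to $\mathrm{Irr}_CW$.

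Now choose the pair in 4.1 with $K$ minimal. Suppose that $E'_0|_{W_H}$, with $H\subsetneq K$, contained a special representation with the same $a$ and $m$. That representation would occur in $E_{\mathbf 1}$, and its family would contradict minimality. So $\phi$ is rigid.

**4.4.** The closest earlier work, besides [L20], is [G99], [GH] and [L09].

Statements 1.8(b) and 1.9 were announced in [L84, 13.3] and proved case by case in [L09] and in Hézard's thesis. The case $E'_\rho=E'_0$ of the injectivity in 4.1(a) is [GH, 2.3], also checked case by case. In [G99, 4.5] it is the hypothesis of a character-sheaf analogue of 4.1(a). Geck and Hézard ask at the end of [GH, §2] for proofs of these facts without case analysis. The arguments above supply such proofs.

Several ideas used here are borrowed.

- The inequality in 1.8(a) belongs to Lusztig's theory of unipotent support [L92, §10].
- The observation that $m_\phi=|A|$ forces a sum of Gelfand–Graev multiplicities to equal $1$ is from the proof of [GH, 4.3].
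- Shintani descent of these representations goes back to Kawanaka [K87].
- The bimodules $\mathcal A_\rho$ are studied in [LMM].
- The relation between ranks of bimodules and Lusztig's finite groups goes back to Joseph's work on scale factors [J88]; see also [LO] and [Lo21].

The contribution of this paper is to obtain 4.1(a) from the opposite inequalities 1.8(c),(d), and 1.9 from the sum of squares in 3.4.

**4.5.** The results we quote are general theorems. Some of them have proofs involving case analysis, notably 2.2(a), 2.6(a) and the independence of the characteristic in 1.1. None of them asserts that a prescribed class, or a prescribed $E_\rho$, is reached by a family.

A reader willing to use [L09, Theorem 1.5] may omit §3. For Proposition 1.4, subsection 2.6 is needed only when $\dim\rho>1$, so it may be omitted for classical groups.

## References

[BMSZ] D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, *Special unipotent representations of real classical groups: counting and reduction*, arXiv:2205.05266.

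[BV85] D. Barbasch and D. Vogan, *Unipotent representations of complex semisimple groups*, Ann. Math. 121 (1985).

[BM] W. Borho and R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).

[C85] R. W. Carter, *Finite groups of Lie type*, Wiley, 1985.

[Ch93] J.-T. Chang, *Asymptotics and characteristic cycles for representations of complex groups*, Compositio Math. 88 (1993).

[DLM] F. Digne, G. Lehrer and J. Michel, *The space of unipotently supported class functions on a finite reductive group*, J. Algebra 260 (2003).

[DM] F. Digne and J. Michel, *Fonctions L des variétés de Deligne–Lusztig et descente de Shintani*, Mém. Soc. Math. France 20 (1985).

[G99] M. Geck, *Character sheaves and generalized Gelfand–Graev characters*, Proc. London Math. Soc. 78 (1999).

[GH] M. Geck and D. Hézard, *On the unipotent support of character sheaves*, Osaka J. Math. 45 (2008); arXiv:0710.0296.

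[Ja] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[J80] A. Joseph, *Goldie rank in the enveloping algebra of a semisimple Lie algebra, II*, J. Algebra 65 (1980).

[J85] A. Joseph, *On the associated variety of a primitive ideal*, J. Algebra 93 (1985).

[J88] A. Joseph, *A sum rule for scale factors in the Goldie rank polynomials*, J. Algebra 118 (1988).

[K87] N. Kawanaka, *Shintani lifting and Gelfand–Graev representations*, Proc. Symp. Pure Math. 47 (1987).

[Lo21] I. Losev, *Harish-Chandra bimodules over quantized symplectic singularities*, Transform. Groups 26 (2021).

[Lo22] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).

[LMM] I. Losev, L. Mason-Brown and D. Matvieievskyi, *Unipotent ideals and Harish-Chandra bimodules*, arXiv:2108.03453.

[LO] I. Losev and V. Ostrik, *Classification of finite dimensional irreducible modules over W-algebras*, Compositio Math. 150 (2014).

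[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, 1984.

[L92] G. Lusztig, *A unipotent support for irreducible representations*, Adv. Math. 94 (1992).

[L03] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Ser. 18, 2003.

[L09] G. Lusztig, *Unipotent classes and special Weyl group representations*, J. Algebra 321 (2009).

[L20] G. Lusztig, *From families in Weyl groups to Springer representations*, arXiv:2006.16159.

[MPV] S. Mehdi, P. Pandžić and D. Vogan, *Translation principle for Dirac index*, Amer. J. Math. 139 (2017).

[Sh95] T. Shoji, *Character sheaves and almost characters of reductive groups*, Adv. Math. 111 (1995).

[S76] T. A. Springer, *Trigonometric sums, Green functions of finite groups and representations of Weyl groups*, Invent. Math. 36 (1976).

[V91] D. Vogan, *Associated varieties and unipotent representations*, in Harmonic analysis on reductive groups, Progr. Math. 101, 1991.
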